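\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\cA{\mathcal{A}} \def\cB{\mathcal{B}} \def\cD{\mathcal{D}}
\def\cX{\mathcal{X}} \def\bH{\mathbf{H}} \def\bP{\mathbf{P}}
\def\bE{\mathbb{E}} \def\sv{\mathsf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Order Condition for Arbitrary Gaussian Noise]
{The Order Condition for Stochastic Parabolic Equations with Arbitrary
Stationary Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

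\begin{abstract}
An identification problem is considered for a linear stochastic parabolic
equation of order $2m$ on a closed $d$-dimensional manifold, with one
trajectory observed on a finite time interval. The additive Gaussian noise
is non-degenerate and stationary in time, and its space-time covariance is
otherwise arbitrary. Two elliptic operators are shown to generate mutually
singular measures whenever their difference has order at least $m-d/2$.
The operators need not commute or be self-adjoint, and the bound is sharp.
For diagonalizable equations, the maximum likelihood estimator, whenever it
exists, converges at least at the white noise rate. Among time-reversible
noises, white noise has the smallest Fisher information.
\end{abstract}

\keywords{Singularity of Gaussian measures, parameter estimation,
stochastic evolution equations, Volterra operators.}
\subjclass[2020]{Primary 60H15; Secondary 60G30, 62F12, 47B10}

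\maketitle

\section{Introduction}

How much one observation says about an unknown parameter depends on how the
corresponding probability measures are related. If the measures are
equivalent, then there is a likelihood ratio, but no decision is free of
error. If two of them are mutually singular, then one observation tells them
apart with probability one. For Gaussian measures these are the only
possibilities, and a consistent estimator based on a fixed observation
interval can exist only in the second case.

For stochastic partial differential equations, the second case occurs even
when the parameter is in the drift. Huebner, Khasminskii and Rozovskii
\cite{HKR} turned this fact into an estimation method based on the spatial
Fourier coefficients of the solution. Huebner and Rozovskii \cite{HR} found
the exact range of the method for commuting operators and space-time white
noise. If the equation has order $2m$, the space has dimension $d$, and the
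parameter multiplies an operator of order $k$, then the measures are
singular, and the maximum likelihood estimator (MLE) is consistent, if and
only if
\begin{equation}\label{order}
k\geq m-\frac d2 .
\end{equation}
For noise that is white in time, absolute continuity was studied in
\cite{Koz,MR,Pes}, estimation with non-commuting operators in \cite{LR}, and
information bounds under measurement errors in \cite{PR}; see also the
survey \cite{Cia}.

Cialenco, Lototsky and Posp\'{\i}\v{s}il \cite{CLP} replaced white noise
with fractional noise of Hurst parameter $H\geq1/2$ in a diagonalizable
equation. Using an explicit Laplace transform from \cite{KLB}, they arrived
at \eqref{order} again and pointed out that the condition is free of $H$.
Other estimators for such equations are studied in \cite{Kr,KS}. A related
effect is known for autoregressions with regular stationary Gaussian noise,
where the large-sample Fisher information is the same as for white noise
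\cite{BCK}. These results suggest that \eqref{order} belongs to the equation
and not to the noise. Their proofs, however, use the specific structure of
the noise.

The purpose of this paper is to establish \eqref{order} without any such
structure. Let $M$ be a closed manifold of dimension $d$, and consider
\begin{equation}\label{main}
u(t)+\int_0^t\cA u(y)\,dy=W(t),\qquad 0\leq t\leq T,
\end{equation}
where $\cA$ is a strongly elliptic differential operator on $M$ with smooth
real coefficients, and $W$ is a distribution-valued Gaussian process with
stationary increments. Denote by $\bP_{\cA}$ the distribution of $u$. The
noise is called non-degenerate if no nonzero smooth linear functional of
$u(t)$, $t>0$, vanishes almost surely (Definition \ref{def:noise}). It can
be rough or analytic in time, have no spectral density, be correlated in
space and time in any way, or act on only a part of $M$.

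Our main result is as follows.

\begin{theorem}\label{th:main}
Let $\cA\neq\cB$ be strongly elliptic operators of order $2m$ on $M$ with
smooth real coefficients, and let $k=\ord(\cB-\cA)$.
\begin{enumerate}
\item If $k\geq m-d/2$, then $\bP_{\cA}$ and $\bP_{\cB}$ are mutually
singular for every $T>0$ and every non-degenerate stationary Gaussian noise.
\item If $k<m-d/2$, then $\bP_{\cA}$ and $\bP_{\cB}$ are equivalent for the
noise that is white in space and fractional in time, with any $H\in(0,1)$.
\end{enumerate}
\end{theorem}

The substance is in the first part; the second shows that it is sharp.
Together they say that two equations which can be told apart under white
noise can be told apart under every non-degenerate stationary Gaussian
noise. For example, if $d\geq2$, then an arbitrarily short piece of one
trajectory distinguishes any two convection-diffusion-reaction operators.
Stationarity cannot be dropped (Remark \ref{rm:sharp}).

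For diagonalizable equations the principle has a quantitative form, Theorem
\ref{th:mle}. Let $\mu_j=\rho_j+\theta\nu_j$ be the eigenvalues of the
operator, and let the first $N$ Fourier coefficients be observed. Then
either these coefficients already generate pairwise singular measures, or
the MLE exists and its Fisher information is at least
$(T/36)\sum_{j\leq N}\nu_j^2/(\mu_j^++2/T)$, whatever the noise. Thus the
rate found in \cite{CLP} is, up to a constant, the slowest possible.

In this generality there is no formula for the likelihood, and the norm of
the Cameron--Martin space is unknown. We work with eigenvalues, which do not
depend on the norm; this idea goes back to Lax \cite{Lax}. The Volterra
operator that relates the two equations has no eigenvalues, but its
commutator with a time shift does, and stationarity makes the shift a
contraction. With $\cD=\cB-\cA$ of order $k<2m$, equivalence of the measures
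and Carleman's inequality then force the total growth rate of the unstable
modes of the equation with operator $\cA+s\cD$ to be $o(|s|^2)$ as
$s\to\infty$ in the complex plane. By Weyl's law, in a suitable direction
this rate is of order $|s|^{(2m+d)/(2m-k)}$. The exponent is at least $2$
exactly when \eqref{order} holds.

\section{Stochastic Parabolic Equations with Stationary Gaussian Noise}

This section defines the noise and the solution, and derives the identities
through which stationarity is used.

Let $M$ be a smooth closed Riemannian manifold, $\bH^\gamma$ the Sobolev
spaces on $M$, and $\langle\cdot,\cdot\rangle$ the bilinear pairing of
distributions and smooth functions. A differential operator of order $2m$
with smooth coefficients is {\em strongly elliptic} if its principal symbol
has positive real part for $\xi\ne0$. The negative of such an operator
generates an analytic semigroup in every $\bH^\gamma$, and the semigroup is
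smoothing at positive times. For $\cA$ and $\cB$ as in Theorem
\ref{th:main}, put
$$
\cD=\cB-\cA,\qquad \cA_s=\cA+s\cD,\quad s\in\mathbb C,
$$
and let $a(x,\xi)$ and $n(x,\xi)$ be the principal symbols of $\cA$ and
$\cD$. Call $s$ {\em admissible} if $\cA_s$ is strongly elliptic. If $k<2m$,
then every $s$ is admissible.

Let $\cX_L$ be the union, over $\gamma\in\mathbb R$, of the spaces of
continuous functions $w:[0,L]\to\bH^\gamma$ with $w(0)=0$. For admissible
$s$ and $w\in\cX_L$, the equation $u+\cA_s\int_0^{\cdot}u=w$ has a unique
solution $u=S_sw\in\cX_L$, determined by
$$
\int_0^tu(y)\,dy=\int_0^te^{-(t-y)\cA_s}w(y)\,dy.
$$
The map $S_s$ is a bijection of $\cX_L$. It is causal, that is, it commutes
with restriction to a shorter interval. We denote a causal operator by the
same letter for all $L$.

\begin{definition}\label{def:noise}
(1) A {\tt stationary Gaussian noise} is a real centered Gaussian process
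$W(t)$, $t\ge0$, with continuous trajectories in some $\bH^{\gamma}$, such
that $W(0)=0$ and, for every $L>0$, the process $W(L+\cdot)-W(L)$ has the
same distribution as $W$. The measures $\bP_{\cA}$ and $\bP_{\cB}$ are the
distributions of $S_0W$ and $S_1W$ on $[0,T]$.

(2) The noise is {\tt non-degenerate} if $u=S_0W$ satisfies
$\bE|\langle u(t),\varphi\rangle|^2>0$ for all $t\in(0,T]$ and all nonzero
$\varphi\in C^\infty(M)$.
\end{definition}

If $\bP_{\cA}$ and $\bP_{\cB}$ are equivalent, then non-degeneracy for $\cA$
is the same as non-degeneracy for $\cB$. A sufficient condition that does
not involve the operator is
\begin{equation}\label{nd}
\bE\Big|\int_0^L\langle dW(t),\phi(t)\rangle\Big|^2>0
\quad\text{for all $L\in(0,T]$ and all smooth $\phi\not\equiv0$},
\end{equation}
where $\phi$ is a function on $[0,L]\times M$ and the integral is defined by
parts.

\begin{example}
(a) The noise of \cite{CLP} is $W^H=\sum_jw_j^Hh_j$, where the $w^H_j$ are
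independent fractional Brownian motions and $\{h_j\}$ is an orthonormal
basis of $L_2(M)$. It satisfies \eqref{nd} for every $H\in(0,1)$.

(b) More generally, the $w^H_j$ can be replaced by independent processes
with stationary increments, each with its own spectral measure. If the
series defines a noise and every spectral measure has a nonzero absolutely
continuous part, then \eqref{nd} holds, because the Fourier transform of a
compactly supported function is entire. Adding any independent stationary
Gaussian noise preserves \eqref{nd}.

(c) Let $m=1$ and let $M$ be connected. White noise acting only on a
non-empty open subset of $M$ is non-degenerate, by unique continuation for
the adjoint parabolic equation.
\end{example}

Define
$$
Kw(t)=\cD\int_0^te^{-(t-y)\cA}w(y)\,dy .
$$
Substitution into the equation shows that, for admissible $s$,
\begin{equation}\label{res}
S_s^{-1}S_0=1+sK,\qquad
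(1+sK)^{-1}w(t)=w(t)-s\cD\int_0^te^{-(t-y)\cA_s}w(y)\,dy .
\end{equation}
For $0<L\leq T/2$, define $\sigma_0,\sigma_L:\cX_T\to\cX_L$ by
$$
\sigma_0w(t)=w(t),\qquad \sigma_Lw(t)=w(L+t)-w(L).
$$
For $w\in\cX_L$ and a distribution $g$ on $M$, put
$$
\Phi w=(S_0w)(L),\qquad \Psi g(t)=\cD\int_0^te^{-y\cA}g\,dy,\quad t\leq L .
$$

\begin{lemma}
For $L\leq T/2$ and admissible $s$,
\begin{align}
\sigma_LK-K\sigma_L&=\Psi\Phi\sigma_0,\label{comm}\\
s\,\Phi(1+sK)^{-1}\Psi&=e^{-L\cA}-e^{-L\cA_s}.\label{heat}
\end{align}
\end{lemma}

\begin{proof}
If $u=S_0w$, then $u(L+t)=e^{-t\cA}u(L)+(S_0\sigma_Lw)(t)$. Integrating in
$t$ and applying $\cD$ gives \eqref{comm}. By \eqref{res},
$$
\Phi(1+sK)^{-1}\Psi g=(S_s\Psi g)(L)
=\int_0^Le^{-(L-y)\cA_s}\cD e^{-y\cA}g\,dy,
$$
and \eqref{heat} is Duhamel's formula.
\end{proof}

Let $E_L\subset\cX_L$ be the complexified Cameron--Martin space of $W$ on
$[0,L]$, and let $E=E_T$. We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$
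for the operator, Hilbert--Schmidt and trace norms. For a bounded operator
$Y$ with singular values $\sv_1(Y)\geq\sv_2(Y)\geq\dots$, let
$$
V_r(Y)=\|\wedge^rY\|=\sv_1(Y)\cdots\sv_r(Y)
$$
be the largest factor by which $Y$ expands $r$-dimensional volumes.
Eigenvalues are listed by decreasing modulus, with algebraic multiplicity.

Under a continuous linear map, the Cameron--Martin space of the image
measure is the image of the Cameron--Martin space, with the quotient norm
\cite{Bog}. Both $\sigma_0W$ and $\sigma_LW$ are distributed as $W$ on
$[0,L]$, so $\sigma_0$ and $\sigma_L$ are co-isometries from $E$ onto $E_L$.
Consequently, a causal operator $R$ that is bounded on $E$ acts on $E_L$ as
$\sigma_0R\sigma_0^*$, and its singular values on $E_L$ do not exceed those
on $E$. If $K$ is bounded on $E$, then \eqref{comm} shows that the operator
\begin{equation}\label{G}
G=\Psi\Phi=\sigma_LK\sigma_0^*-K\sigma_L\sigma_0^*
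\end{equation}
is bounded on $E_L$, with $\|G\|\leq2\|K\|$ and $\|G\|_2\leq2\|K\|_2$. Here
and below, norms of $K$ are taken on $E$.

\section{Singularity of the Measures}

Applying $S_1^{-1}$ turns $\bP_{\cA}$ and $\bP_{\cB}$ into the distributions
of $(1+K)W$ and $W$. By the Feldman--H\'ajek theorem
\cite[Sections 2.7, 6.3]{Bog}, these are either equivalent or singular. They
are equivalent if and only if $1+K$ is a bounded invertible operator on $E$
and $(1+K)(1+K)^*-1$ is Hilbert--Schmidt. By polar decomposition, we then
have
\begin{equation}\label{FH}
1+K=U+\Gamma,\qquad U\text{ unitary on }E,\quad \|\Gamma\|_2<\infty .
\end{equation}

The next lemma bounds quantities that do not depend on the noise by
quantities that do.

\begin{lemma}\label{lm:transfer}
Suppose that the noise is non-degenerate and $K$ is bounded on $E$. Let $R$
be a causal operator on $\cX_T$ that is bounded on $E$, let $L\leq T/2$, and
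suppose that $X=\Phi R\Psi$ is a smoothing operator on $M$. Then the
eigenvalues $x_j$ of $X$ in $L_2(M)$ satisfy
$$
|x_1\cdots x_r|\leq(2\|K\|)^r\,V_r(R),\qquad r\geq1 .
$$
\end{lemma}

\begin{proof}
For $\varphi\in C^\infty(M)$, let
$\ell_\varphi(w)=\langle\Phi w,\varphi\rangle$. The squared norm of this
functional on $E_L$ is $\bE|\langle u(L),\varphi\rangle|^2$, so the map
$\varphi\mapsto\ell_\varphi\in E_L^*$ is injective. If $X^t$ is the
transpose of $X$, then
$$
\ell_\varphi(RGw)=\langle\Phi R\Psi\Phi w,\varphi\rangle
=\ell_{X^t\varphi}(w).
$$
We may assume that $x_r\neq0$. Then $X^t$ has an $r$-dimensional invariant
subspace of smooth functions on which its eigenvalues are $x_1,\dots,x_r$.
Its image in $E_L^*$ is invariant under the transpose of $RG$, which has
determinant $x_1\cdots x_r$ there. Hence
$|x_1\cdots x_r|\leq V_r(RG)\leq\|G\|^rV_r(R)$.
\end{proof}

\begin{lemma}\label{lm:HS}
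Suppose that every $s\in\mathbb C$ is admissible and that $\bP_{\cA}$ and
$\bP_{\cB}$ are equivalent. Then $K$ is a Hilbert--Schmidt operator on $E$
with spectrum $\{0\}$, and
\begin{equation}\label{carl}
\log V_r\big((1+sK)^{-1}\big)\leq \frac r2+\beta(s),\qquad r\geq1,
\end{equation}
where $\beta$ does not depend on $r$ and $\beta(s)=o(|s|^2)$ as
$|s|\to\infty$.
\end{lemma}

\begin{proof}
For $|\lambda|\neq1$, put $\delta=\big||\lambda|-1\big|$ and
$Y(\lambda)=(\lambda-U)^{-1}\Gamma$. Then
$\|Y(\lambda)\|_2\leq\|\Gamma\|_2/\delta$ and
$$
(\lambda-U)(1-Y(\lambda))=\lambda-1-K=(\lambda-1)(1+sK),\qquad
s=\frac1{1-\lambda}.
$$
The right-hand side is injective by \eqref{res}, so it is invertible on $E$
by the Fredholm alternative. Therefore the regularized determinant
$D(\lambda)=\det_2(1-Y(\lambda))$ is holomorphic and has no zeros in
$|\lambda|<1$ and in $1<|\lambda|\leq\infty$. Since
$\log|D|\leq\|\Gamma\|_2^2/(2\delta^2)$, Harnack's inequality in each of
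the two regions gives $\log|D|\geq-C\delta^{-3}$ for $\delta\leq1/2$. By
Lemma \ref{lmA1} with $r=1$ and $Y_0=0$,
\begin{equation}\label{crude}
\|(\lambda-1-K)^{-1}\|\leq\exp(C\delta^{-3}),\qquad 0<\delta\leq1/2 .
\end{equation}

Let $f\in E$, and let $\ell(w)=\sum_i\langle w(t_i),\varphi_i\rangle$ be a
finite sum with smooth $\varphi_i$. Such functionals separate points, so
they are dense in $E^*$. By \eqref{res}, $s\mapsto\ell((1+sK)^{-1}f)$ is
entire. Thus $F(\lambda)=\ell((\lambda-1-K)^{-1}f)$, with the inverse taken
in $\cX_T$, is holomorphic for $\lambda\neq1$. We use Levinson's theorem
\cite[Section VII.D]{Koo}: if $\Theta\ge e$ is decreasing and
$\int_0\log\log\Theta(y)\,dy<\infty$, then the holomorphic functions in a
rectangle around the origin that satisfy $|F(x+iy)|\leq\Theta(|y|)$ are
uniformly bounded on compact subsets. By \eqref{crude}, the theorem applies
in the coordinate $\lambda=\lambda_0e^{i(x+iy)}$ near every point
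$\lambda_0\neq1$ of the unit circle. It gives $|F|\leq C\|\ell\|\,\|f\|$
near $\lambda_0$. So the resolvent of $1+K$ stays bounded near $\lambda_0$,
and the spectrum of $1+K$ is $\{1\}$.

The essential spectrum of $U$ is then $\{1\}$, so $U-1$ is compact, and so
is $K$. The operator $K'=K(2+K)^{-1}$ is compact with spectrum $\{0\}$, and
$$
K'+K'^*=2(2+K^*)^{-1}\big((1+K)^*(1+K)-1\big)(2+K)^{-1}
$$
is Hilbert--Schmidt. By Sakhnovich's theorem \cite[Section I.10]{GK}, a
compact operator with spectrum $\{0\}$ and Hilbert--Schmidt real part is
Hilbert--Schmidt. Hence $K=K'(2+K)$ is Hilbert--Schmidt.

Finally, $\det_2(1+sK)=1$ for all $s$. Given $\varepsilon>0$, choose $K_0$
of finite rank with $\|K-K_0\|_2\leq\varepsilon$. Lemma \ref{lmA1} with
$Y=sK$ and $Y_0=sK_0$ bounds the left-hand side of \eqref{carl} by
$r/2+\varepsilon^2|s|^2/2+C_\varepsilon(1+|s|)$.
\end{proof}

We also need two lower bounds on eigenvalues, Lemmas \ref{lmA3} and
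\ref{lmA4}. They do not involve the noise and are proved in the appendix.

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) Suppose that the measures are not singular. Then they are equivalent and
\eqref{FH} holds.

First let $k<2m$. By Lemma \ref{lmA3}, there are $c>0$ and
$\omega\in\mathbb C$, $|\omega|=1$, with the following property. For every
small $\hbar>0$ and $s=-\omega\hbar^{k-2m}$, there are $L\leq T/2$ and
$r\geq1$ such that the eigenvalues $x_j$ of $e^{-L\cA}-e^{-L\cA_s}$ satisfy
$$
\log|x_1\cdots x_r|\geq c\,\big(r\hbar^{-2m}+\hbar^{-2m-d}\big).
$$
On the other hand, \eqref{heat}, Lemma \ref{lm:transfer} with
$R=s(1+sK)^{-1}$, and \eqref{carl} give
$$
\log|x_1\cdots x_r|\leq r\log(C|s|)+\beta(s),
$$
with $C$ independent of $L$, $r$ and $s$. For small $\hbar$ we have
$\log(C|s|)\leq c\hbar^{-2m}$. Therefore
$$
c\,\hbar^{-2m-d}\leq\beta(s)=o(\hbar^{2k-4m}),\qquad\hbar\to0 .
$$
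This is impossible if $2m+d\geq4m-2k$, which is \eqref{order}.

Now let $k=2m$. Interchanging $\cA$ and $\cB$ if necessary, assume that
$n>0$ somewhere. For admissible $s<0$,
$$
1+sK=\big((1-s)+sU\big)+s\Gamma,\qquad
\big\|\big((1-s)+sU\big)^{-1}\big\|\leq1 .
$$
Since $1+sK$ is injective, it is invertible on $E$, and its inverse is the
sum of a contraction and a compact operator. For admissible $s'<s''<0$, the
same is true of $R=(1+s'K)^{-1}(1+s''K)^{-1}$. Hence $V_r(R)\leq2^r$ for
some $r=r(s',s'')$. By \eqref{heat} and the identity
$$
s''(1+s''K)^{-1}-s'(1+s'K)^{-1}=(s''-s')R,
$$
we have
\begin{equation}\label{X}
\Phi R\Psi=\frac{e^{-L\cA_{s'}}-e^{-L\cA_{s''}}}{s''-s'} .
\end{equation}
Lemma \ref{lm:transfer} shows that, for every $L\leq T/2$, this operator has
fewer than $r$ eigenvalues of modulus greater than $b=4\|K\|$. Since $b$
does not depend on $s'$ and $s''$, this contradicts Lemma \ref{lmA4}.

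(2) For $W^H$, the space $E$ is the image of $L_2([0,T]\times M)$ under the
Riemann--Liouville integral $I^{H+1/2}$ in time, with an equivalent norm
\cite[Theorems 2.1, 3.3]{DU}. This integral commutes with $K$, so $K$ on $E$
is similar to $K$ on $L_2([0,T]\times M)$. On the latter space its squared
Hilbert--Schmidt norm is
$$
\int_0^T(T-t)\|\cD e^{-t\cA}\|_2^2\,dt\leq C\int_0^Tt^{-(2k+d)/(2m)}\,dt
<\infty .
$$
Being injective, $1+K$ is invertible on $E$, and the measures are
equivalent.
\end{proof}

\begin{corollary}
Let $\cA\neq\cB$ be second-order operators as in Theorem \ref{th:main}. If
$d\geq2$, or if $d=1$ and $\cB-\cA$ is not multiplication by a function,
then $\bP_{\cA}$ and $\bP_{\cB}$ are mutually singular for every $T>0$ and
every non-degenerate stationary Gaussian noise.
\end{corollary}

\begin{remark}\label{rm:sharp}
(a) Deterministic initial conditions and source terms change only the means.
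If two Gaussian measures are equivalent, then so are their centered
versions, and so part (1) of the theorem remains true.

(b) Part (1) fails without stationarity, in every dimension. Let
$\cA=-\Delta$ and $\cB=1-\Delta$, let $\cA h_j=\mu_jh_j$, and take
$$
W(t)=\sum_{j\ge1}h_j\int_0^te^{j^2(y-T)}\,dw_j(y)
$$
with independent Brownian motions $w_j$. This noise satisfies \eqref{nd}.
The operator $K$ on $E$ is unitarily equivalent to the direct sum of the
convolutions with $e^{-(\mu_j+j^2)t}$ on $L_2(0,T)$. It is Hilbert--Schmidt,
and the measures are equivalent.
\end{remark}

\section{The Maximum Likelihood Estimator and its Rate of Convergence}

Consider now an equation with operator $\cA^{(0)}+\theta\cA^{(1)}$ that is
diagonalizable as in \cite{HR,CLP}: the two operators have a common
orthonormal basis of eigenfunctions $h_j$, with real eigenvalues $\rho_j$
and $\nu_j$. The first $N$ Fourier coefficients of the solution satisfy
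\begin{equation}\label{OU}
u_j(t)+\mu_j(\theta)\int_0^tu_j(y)\,dy=W_j(t),\qquad
\mu_j(\theta)=\rho_j+\theta\nu_j .
\end{equation}
We assume only that $W=(W_1,\dots,W_N)$ is an $\mathbb R^N$-valued
stationary Gaussian noise satisfying \eqref{nd}, and that some $\nu_j$ is
nonzero. The components of $W$ can be correlated and need not have the same
distribution. The noise is {\em reversible} if $W(T)-W(T-\cdot)$ has the
same distribution as $W$ on $[0,T]$. This holds, for example, if the
components are independent, or if the covariance is a product of a function
of the time variables and a matrix.

Let $\bP_N^\theta$, $\theta\in\mathbb R$, be the distribution of
$(u_1,\dots,u_N)$ on $[0,T]$, and let
$$
(K_\theta w)_j(t)=\nu_j\int_0^te^{-\mu_j(\theta)(t-y)}w_j(y)\,dy .
$$
Formulas \eqref{res}--\eqref{G} and Lemma \ref{lm:HS} hold, with the same
proofs, when $\cA$ and $\cD$ are $N\times N$ matrices. In that case every
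$s$ is admissible.

\begin{theorem}\label{th:mle}
The measures $\bP^\theta_N$ are either pairwise singular or all equivalent.
In the second case the MLE $\widehat\theta_N$ exists, the Fisher information
is $I_N(\theta)=\|K_\theta\|_2^2$, and the following statements hold.
\begin{enumerate}
\item For every $x>0$,
$$
\bP^\theta_N\Big(\sqrt{I_N(\theta)}\,|\widehat\theta_N-\theta|>x\Big)
\leq3x^{-2/5}.
$$
\item With $\mu^+=\max(\mu,0)$,
$$
I_N(\theta)\geq\frac T{36}\sum_{j=1}^N\frac{\nu_j^2}{\mu_j(\theta)^++2/T}.
$$
\item If the noise is reversible, then
$$
I_N(\theta)\geq\sum_{j=1}^N\nu_j^2\int_0^T(T-t)e^{-2\mu_j(\theta)t}\,dt,
$$
with equality when the $W_j$ are independent Brownian motions.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\bP_N^{\theta_0}$ and $\bP_N^{\theta_1}$ are equivalent for
some $\theta_0\neq\theta_1$. By Lemma \ref{lm:HS}, $K_{\theta_0}$ is
Hilbert--Schmidt with spectrum $\{0\}$. So is
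$K_\theta=K_{\theta_0}(1+(\theta-\theta_0)K_{\theta_0})^{-1}$ for every
$\theta$, and hence all the measures are equivalent.

Fix $\theta$ and write $K=K_\theta$, $\mu_j=\mu_j(\theta)$, $I=\|K\|_2^2$.
Under $\bP^\theta_N$, recover $W$ from \eqref{OU} and expand it as
$W=\sum_i\zeta_ie_i$, where $\{e_i\}$ is a real orthonormal basis of $E$ and
the $\zeta_i$ are independent standard normal. Put
$$
\mathcal M=\sum_{i,l}(Ke_l,e_i)_E\,(\zeta_i\zeta_l-\delta_{il}),\qquad
\mathcal Q=\|KW\|_E^2 .
$$
The formula for linear transformations of a Gaussian measure
\cite[Section 6.4]{Bog}, together with $\det_2(1+\eta K)=1$, gives
$$
\frac{d\bP_N^{\theta+\eta}}{d\bP_N^\theta}
=\exp\Big(-\eta\mathcal M-\frac{\eta^2}2\mathcal Q\Big),\qquad
\text{so that}\quad
\widehat\theta_N-\theta=-\frac{\mathcal M}{\mathcal Q}.
$$
We have $\bE\mathcal Q=I$ and $\bE\mathcal M^2=\|K\|_2^2+\tr K^2=I$, because
$\tr K^2=0$ by Lidskii's theorem. Thus $I$ is the Fisher information. It is
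positive by part (2), proved below.

(1) The ratio $\mathcal Q/I$ is a convex combination of squares of
independent standard normal variables. Hence
$\bE e^{-t\mathcal Q/I}\leq(1+2t)^{-1/2}$, and Chernoff's bound gives
$\bP_N^\theta(\mathcal Q\leq\varepsilon I)\leq\sqrt{e\varepsilon}$. By
Chebyshev's inequality, the probability in (1) is at most
$(\varepsilon x)^{-2}+\sqrt{e\varepsilon}$. Take $\varepsilon=x^{-4/5}$.

(2) Let $L=T/2$. By \eqref{G}, the operator $Y=K+G$ on $E_L$ satisfies
$\|Y\|_2\leq3\|K\|_2$. For smooth $w$,
$$
(Yw)_j'(t)=\nu_j\int_0^te^{-\mu_j(t-y)}dw_j(y)
+\nu_je^{-\mu_jt}\int_0^Le^{-\mu_j(L-y)}dw_j(y).
$$
Let $\ell(w)=\int_0^Le^{\alpha t}dw_j(t)$ with $\alpha\ne\mu_j$. Changing
the order of integration, we get
$$
\ell(Yw)=\frac{\nu_j}{\mu_j-\alpha}\Big(\ell(w)
+\big(1-e^{\alpha L}(1+e^{-\mu_jL})\big)
\int_0^Le^{-\mu_j(L-y)}dw_j(y)\Big).
$$
By continuity, this holds for all continuous $w$ with $w(0)=0$. The second
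term vanishes if $\mu_j-\alpha=\bar\mu_j+2\pi il/L$, where $l\in\mathbb Z$
and $\bar\mu_j=L^{-1}\log(1+e^{\mu_jL})$. By \eqref{nd}, the resulting
functionals are linearly independent in $E_L^*$, and they are eigenvectors
of the transpose of $Y$. The sum of the squared moduli of the eigenvalues
does not exceed $\|Y\|_2^2$, so
$$
9I\geq\sum_{j=1}^N\sum_{l\in\mathbb Z}
\frac{\nu_j^2}{\bar\mu_j^2+(2\pi l/L)^2}
=\sum_{j=1}^N\frac{\nu_j^2L}{2\bar\mu_j}\coth\frac{L\bar\mu_j}2
\geq\frac T4\sum_{j=1}^N\frac{\nu_j^2}{\bar\mu_j}.
$$
It remains to note that $\bar\mu_j\leq\mu_j^++2/T$.

(3) The map $Jw=w(T)-w(T-\cdot)$ is unitary on $E$, so $\|KJ\|_2^2=I$. The
operator $KJ$ acts on the derivative of the $j$-th component as the integral
operator with the symmetric kernel
$$
\kappa_j(t,y)=\nu_je^{-\mu_j(t+y-T)}\mathbf 1_{\{t+y>T\}}.
$$
The eigenfunctions $\phi$ of this kernel in $L_2(0,T)$ with nonzero
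eigenvalues are smooth on $[0,T]$. As in (2), the functionals
$\int_0^T\phi\,dw_j$ are linearly independent eigenvectors of the transpose
of $KJ$. Hence $I\geq\sum_j\iint\kappa_j^2$, which is the asserted bound.
For independent Brownian motions, the norm of $E$ is the $L_2$ norm of the
derivative, and equality holds.
\end{proof}

\begin{corollary}
Suppose that the MLE exists for every $N$ and that
$\sum_j\nu_j^2/(1+|\mu_j(\theta)|)=\infty$. Then $\widehat\theta_N\to\theta$
in probability, and the sequence
$$
\Big(\sum_{j\leq N}\frac{\nu_j^2}{1+|\mu_j(\theta)|}\Big)^{1/2}
(\widehat\theta_N-\theta)
$$
is tight, uniformly over the noise. If also $\|K_\theta\|^2/I_N(\theta)\to0$
as $N\to\infty$, then $\sqrt{I_N(\theta)}\,(\widehat\theta_N-\theta)$
converges in distribution to a standard normal variable.
\end{corollary}

\begin{proof}
The first two claims follow from parts (1) and (2) of the theorem. Next,
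$\mathrm{Var}\,\mathcal Q=2\|K^*K\|_2^2\leq2\|K\|^2I$, so $\mathcal Q/I\to1$
in probability. The variable $\mathcal M$ is a sum of independent centered
$\chi^2_1$ variables with coefficients bounded by $\|K\|$, and Lindeberg's
theorem applies to $\mathcal M/\sqrt I$.
\end{proof}

For the noise $W^H$, the similarity used in the proof of Theorem
\ref{th:main}(2) shows that the MLE exists and that $I_N(\theta)$ is at most
a constant $C(H,T)$ times its white noise value. It also gives
$\|K_\theta\|\leq C\max_{j\leq N}|\nu_j|\int_0^Te^{-\mu_jt}dt$, which is
bounded in $N$ for the parabolic equations of \cite{CLP}. So the rate and
the asymptotic normality obtained there hold for all $H\in(0,1)$.

Theorem \ref{th:main} yields an error-free test between two operators, and
therefore exact recovery within any countable family whose members pairwise
satisfy \eqref{order}. For a continuous parameter, we have constructed an
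estimator only in the equivalent case of Theorem \ref{th:mle}, and this
estimator uses the distribution of the noise. It remains open to construct
one for non-diagonalizable equations with general noise, and to decide
whether the white noise rate can be reached when the covariance is unknown.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

Here we prove the deterministic estimates used in Section 3. For
determinants, Lidskii's theorem and Weyl's inequalities, see \cite{Sim}. The
first lemma is Carleman's inequality, with its usual proof adapted to
volumes.

\begin{lemma}\label{lmA1}
Let $Y=Y_0+Y_1$ be Hilbert--Schmidt, with $\operatorname{rank}Y_0\leq q$ and
$1+Y$ invertible. Then
$$
|{\det}_2(1+Y)|\,V_r\big((1+Y)^{-1}\big)
\leq\exp\Big(\frac{r+q+\|Y_1\|_2^2}2+q\|Y\|+q\|Y_0\|\Big).
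$$
\end{lemma}

\begin{proof}
By approximation, it is enough to consider $l\times l$ matrices with
$l>r+q$. The left-hand side equals
$e^{-\re\tr Y}\prod_{j\leq l-r}\sv_j(1+Y)$. Since
$\sv_{j+q}(1+Y)\leq\sv_j(1+Y_1)$ and $x\leq e^{(x^2-1)/2}$, the product is
at most
$$
(1+\|Y\|)^q\exp\frac{\|1+Y_1\|_2^2-(l-r-q)}2 .
$$
Now use $\|1+Y_1\|_2^2=l+2\re\tr Y_1+\|Y_1\|_2^2$ and
$|\tr Y_0|\leq q\|Y_0\|$.
\end{proof}

Below, $P$ is an operator of one of the forms
$$
\hbar^{2m}\cA-\omega\hbar^k\cD+\varepsilon\ \ (k<2m,\ \omega n\text{ real}),
\qquad \hbar^{2m}\cA+\varepsilon,\qquad
\hbar^{2m}\cA_s\ \ (s\text{ real, admissible}).
$$
Each is an elliptic semiclassical differential operator with a real
principal symbol $p$. Write $P=P'+iP''$, with $P'$ self-adjoint and $P''$
symmetric, and write $\int$ for $(2\pi)^{-d}\int_{T^*M}dx\,d\xi$. We use the
following standard consequences of G\aa rding's inequality and of the
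semiclassical functional calculus; see \cite[Chapters 8, 9]{DS} and
\cite[Chapter 14]{Zw}.
\begin{itemize}
\item[(S1)] There is a constant $C_0$ such that, for small $\hbar$,
$P'+C_0\geq1$ and $P''=\Lambda B\Lambda$, where $\Lambda=(P'+C_0)^{1/2}$ and
$\|B\|\leq C_0\hbar$.
\item[(S2)] The operator $P'$ has at most $C\hbar^{-d}(1+|\lambda|)^{d/(2m)}$
eigenvalues below $\lambda$. If $P_1,\dots,P_q$ are operators as above, and
$g_1,\dots,g_q$ are continuous and decay exponentially at $+\infty$, then
$$
\lim_{\hbar\to0}\hbar^d\tr\big(g_1(P_1')\cdots g_q(P'_q)\big)
=\int g_1(p_1)\cdots g_q(p_q).
$$
\end{itemize}
Let $p_{(1)}\leq p_{(2)}\leq\dots$ be the eigenvalues of
$P'-C_0\sqrt\hbar\,\Lambda^2$. They have the same counting bound and the
same asymptotic distribution as the eigenvalues of $P'$.

\begin{lemma}\label{lmA2}
{\rm(a)} For small $\hbar$, the operator $e^{-\tau P}$ is holomorphic in
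trace norm in the sector $|\arg\tau|<\pi/2-\sqrt\hbar$. There, with
$t=\re\tau$,
$$
\sum_j\psi\big(\sv_j(e^{-\tau P})\big)\leq\sum_j\psi\big(e^{-tp_{(j)}}\big)
$$
for $\psi(x)=x$ and for $\psi(x)=\log(1+\kappa x)$, $\kappa>0$.

{\rm(b)} For fixed $\tau>0$, the difference $e^{-\tau P}-e^{-\tau P'}$ has
operator norm $O(\hbar)$ and trace norm $O(\hbar^{1-d})$.
\end{lemma}

\begin{proof}
(a) By (S1), $P+C_0$ is sectorial with half-angle $O(\hbar)$, so the
semigroup is holomorphic in the sector. There $|\im\tau|\leq t/\sqrt\hbar$,
and hence $\re(\tau P)\geq t(P'-C_0\sqrt\hbar\,\Lambda^2)$ as forms. Let
$\varphi_1,\dots,\varphi_r$ be linearly independent, and let $\Pi_y$ be the
orthogonal projection onto the span of the vectors $e^{-y\tau P}\varphi_i$.
The logarithm of the volume spanned by these vectors has $y$-derivative
$-\re\tr(\Pi_y\tau P\Pi_y)$, which is at most $-t\sum_{j\leq r}p_{(j)}$ by
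the min-max principle. Thus
$V_r(e^{-\tau P})\leq\prod_{j\leq r}e^{-tp_{(j)}}$ for all $r$. The
inequality follows by majorization, since $\psi(e^x)$ is convex and
increasing. The resulting local bound on the trace norm gives holomorphy in
that norm.

(b) The difference equals
$-i\int_0^\tau e^{-(\tau-y)P}\Lambda B\Lambda e^{-yP'}dy$. By sectoriality,
$\|e^{-yP}\Lambda\|$ and $\|\Lambda e^{-yP'}\|$ are at most $Cy^{-1/2}$ for
$y\leq\tau$. For $y\in[\tau/2,\tau]$, the trace norms of these operators are
$O(\hbar^{-d})$, by the semigroup property, (a) and (S2). Since
$\|B\|\leq C_0\hbar$, both bounds follow.
\end{proof}

The next lemma counts the unstable modes of $\cA_s$. The operators are not
normal, and we can estimate the relevant determinant from below directly
only for times of order $\hbar^{2m}$. A Harnack-type argument in the complex
time variable carries the estimate to times of order one.

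\begin{lemma}\label{lmA3}
Let $k<2m$. There are $c>0$ and $\omega\in\{\pm1,\pm i\}$ with the following
property. For every small $\hbar>0$ and $s=-\omega\hbar^{k-2m}$, there are
$L\in(0,T/2]$ and $r\geq1$ such that the eigenvalues $x_j$ of
$e^{-L\cA}-e^{-L\cA_s}$ satisfy
$$
\log|x_1\cdots x_r|\geq c\,\big(r\hbar^{-2m}+\hbar^{-2m-d}\big).
$$
\end{lemma}

\begin{proof}
The symbol $n$ is real for even $k$ and imaginary for odd $k$. Choose
$\omega$ so that $\omega n$ is real and positive somewhere. Since $k<2m$,
there is $\varepsilon>0$ such that $p=a-\omega n+\varepsilon$ is negative
somewhere. Put $p^-=\max(-p,0)$, $S=\int p^->0$, and
$$
P=\hbar^{2m}\cA_s+\varepsilon,\qquad Q=\hbar^{2m}\cA+\varepsilon,\qquad
f(\tau)=\det\big(1+e^{-\tau P}-e^{-\tau Q}\big).
$$
The function $f$ is holomorphic in the sector
$\Sigma=\{|\arg(\tau-1)|<\pi/2-\sqrt\hbar\}$. Let $z_j(\tau)$ be the
eigenvalues of $e^{-\tau P}-e^{-\tau Q}$, and let $q_{(j)}$ be the analog of
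$p_{(j)}$ for $Q$. For small $\hbar$ we have $Q'\geq\varepsilon/2$ and
$q_{(j)}\geq0$.

{\em Step 1. Upper bounds.} We combine Weyl's inequality, the inequality
$\det(1+|Y+Z|)\leq\det(1+|Y|)\det(1+|Z|)$ from \cite{SS}, and Lemma
\ref{lmA2}(a). For $\tau\in\Sigma$, $t=\re\tau$ and $\kappa>0$, they give
\begin{equation}\label{kappa}
\sum_j\log(1+\kappa|z_j|)\leq\sum_j\log(1+\kappa e^{-tp_{(j)}})
+\sum_j\log(1+\kappa e^{-tq_{(j)}}).
\end{equation}
Take $\kappa=1$ and use $\log(1+e^{-tx})\leq tx^-+e^{-|x|}$ for $t\geq1$.
With
$$
S_\hbar=\sum_jp_{(j)}^-=(S+o(1))\hbar^{-d}
$$
and a suitable constant $C_1$, it follows that the superharmonic function
$$
v(\tau)=S_\hbar\re\tau+C_1\hbar^{-d}-\log|f(\tau)|
$$
is non-negative in $\Sigma$.

For real $\tau>1$, take $\kappa=e^\tau$ in \eqref{kappa}. The right-hand
side is at most $C\tau\hbar^{-d}$, and
$\log(1+e^\tau x)\geq\tau\min(x,1)$ by concavity. Hence
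$\sum_j\min(|z_j|,1)\leq C\hbar^{-d}$. Since
$\log(1+x)\leq\log^+x+\min(x,1)$,
\begin{equation}\label{tail}
\log|f(\tau)|\leq\sum_j\log^+|z_j(\tau)|+C\hbar^{-d},\qquad\tau>1 .
\end{equation}

{\em Step 2. A lower bound at a fixed point.} Fix $\tau_1\geq2$ with
$e^{-\varepsilon\tau_1/2}\leq1/4$. Then
$f(\tau_1)=\det(1+e^{-\tau_1P'})\det(1+Y)$, where
$$
Y=(1+e^{-\tau_1P'})^{-1}
\big(e^{-\tau_1P}-e^{-\tau_1P'}-e^{-\tau_1Q}\big).
$$
By Lemma \ref{lmA2}, for $\hbar$ small depending on $\tau_1$, we have
$\|Y\|\leq1/2$ and
$$
\|Y\|_1\leq\sum_je^{-q_{(j)}}+O(\hbar^{1-d})\leq C\hbar^{-d},
$$
with $C$ independent of $\tau_1$. Hence
$\log|\det(1+Y)|\geq-2\|Y\|_1\geq-2C\hbar^{-d}$. Also,
$$
\log\det(1+e^{-\tau_1P'})\geq\tau_1\tr(P')^-=\tau_1(S+o(1))\hbar^{-d}.
$$
Therefore, for $\hbar$ small depending on $\tau_1$,
\begin{equation}\label{v1}
v(\tau_1)\leq C_2\hbar^{-d},\qquad\text{with $C_2$ independent of $\tau_1$.}
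\end{equation}

{\em Step 3. Passage to large $\tau$.} Let $\alpha=\pi/(\pi-2\sqrt\hbar)$.
The map $\zeta=(\tau-1)^\alpha$ takes $\Sigma$ conformally onto the
half-plane $\re\zeta>0$. Put $\bar\tau=T\hbar^{-2m}/8$ and
$b=\bar\tau^\alpha$, so that $b/\bar\tau\to1$ as $\hbar\to0$. Let $v_*$ be
the minimum of $v$ over the segment $\zeta\in[b,2b]$, and consider
$$
g(\zeta)=\frac1b\int_b^{2b}\log\Big|\frac{\zeta+y}{\zeta-y}\Big|\,dy .
$$
This function is continuous in the closed half-plane, is harmonic off the
segment, and vanishes on the imaginary axis and at infinity. By scaling, it
is bounded by an absolute constant $C_3$. The minimum principle gives
$v\geq v_*g/C_3$. For $0<\zeta<b$ we have
$g(\zeta)\geq b^{-1}\int_b^{2b}(2\zeta/y)\,dy\geq\zeta/b$. Taking
$\zeta=(\tau_1-1)^\alpha\geq\tau_1-1$ and using \eqref{v1}, we get, for
small $\hbar$,
$$
v_*\leq\frac{2C_2C_3}{\tau_1-1}\,\bar\tau\hbar^{-d}.
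$$
Choose $\tau_1$ so that the fraction is at most $S/4$. The segment
corresponds to a subset of $\bar\tau\leq\tau\leq4\bar\tau$. So, for all
small $\hbar$, some $\tau$ in this interval satisfies
$$
\log|f(\tau)|\geq S_\hbar\tau-v_*\geq\tfrac12S\bar\tau\hbar^{-d}.
$$

{\em Step 4. Conclusion.} For this $\tau$, put $L=\tau\hbar^{2m}\leq T/2$.
Then $z_j(\tau)=-e^{-\varepsilon\tau}x_j$. Let $r$ be the number of indices
$j$ with $|z_j(\tau)|>1$. By \eqref{tail}, for small $\hbar$ we have
$r\geq1$ and
$$
\log|x_1\cdots x_r|=r\varepsilon\tau+\sum_j\log^+|z_j(\tau)|
\geq r\varepsilon\bar\tau+\tfrac14S\bar\tau\hbar^{-d}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lmA4}
Let $k=2m$ and suppose that $n>0$ somewhere. For every $b\geq0$ there are
admissible $s'<s''<0$ such that the number of eigenvalues of modulus greater
than $b$ of the operator on the right-hand side of \eqref{X} is unbounded as
$L\to0$.
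\end{lemma}

\begin{proof}
We may assume that $b>0$. Let $-s_*>0$ be the minimum of $a/n$ over the set
$\{n>0\}$. It is attained, by homogeneity, and every $s\in(s_*,0)$ is
admissible. For small $\eta>0$, put $s'=s_*+\eta$ and $s''=s_*+2\eta$, and
let
$$
\chi=\eta^{-1}\big(e^{-a-s'n}-e^{-a-s''n}\big).
$$
There is a point of $T^*M$ at which $a+s_*n=0$ and $n=1/\eta$. At that point
$\chi=(e^{-1}-e^{-2})/\eta$. Fix $\eta$ so that this number exceeds $2b$.

Let $X$ be the operator in \eqref{X} with $L=\hbar^{2m}$. By Lemma
\ref{lmA2} and (S2), $\|X\|\leq C$, $\|X\|_1\leq C\hbar^{-d}$, and
$\hbar^d\tr X^q\to\int\chi^q$ for every integer $q\geq1$. Suppose that, for
all small $L$, the operator $X$ has at most $r$ eigenvalues of modulus
greater than $b$. By Lidskii's theorem and Weyl's inequality,
$$
|\tr X^q|\leq rC^q+b^{q-1}\|X\|_1 .
$$
Multiplying by $\hbar^d$ and letting $\hbar\to0$ gives
$\int\chi^q\leq Cb^{q-1}$, with $C$ independent of $q$. This is impossible
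for large even $q$, because $\chi>2b$ on a non-empty open set.
\end{proof}

\end{document}
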